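\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[round]{natbib}
\usepackage[T1]{fontenc}
\usepackage[letterpaper,margin=1.25in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\w}{\omega}
\newcommand{\wb}{\overline{\omega}}
\newcommand{\NED}{\operatorname{NED}}
\newcommand{\heading}[1]{\smallskip\noindent\textbf{#1}}

\begin{document}

\title{Public Information and Simple Cycles:\\ A Short Proof of the Oracle Equivalence Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An oracle knows a partition of the state space and sends public signals to privately informed players. Lagziel, Lehrer and Wang characterized, through covers of information loops, when two oracles can reproduce each other's equilibrium outcomes in all games. We give a short, self-contained proof of their theorem. Both sides of the characterization turn out to say that the graphs linking each oracle's atoms to the players' common knowledge components have the same simple cycles. Necessity uses one game and one two-signal experiment per oracle, and sufficiency is a short induction. The same tools prove their theorem on one-sided dominance, under a weaker separation assumption.
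\end{abstract}

\section{Introduction}

A public announcement is limited by what its author knows. When the audience has private information, this limit can bind in an indirect way. The author may be unable to tell apart two situations that every listener can, and must then use the same announcement rule in both. Which differences between two such authors matter for strategic behavior?

\citet{LLW}, henceforth LLW, study this question for \emph{oracles}. An oracle may run any public experiment that is measurable with respect to its partition of the states. It \emph{dominates} a second oracle if it can replace each experiment of the second by one of its own without losing an equilibrium outcome in any game. Two oracles are \emph{equivalent} if each dominates the other.

The main theorem of LLW describes equivalence by two conditions. The partitions must agree inside each \emph{common knowledge component} (CKC) of the players. In addition, each irreducible \emph{information loop} of either oracle, a closed path through several CKCs, must have an order-preserving cover by the other oracle. A second theorem gives necessary conditions and sufficient conditions for one-sided dominance.

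This paper gives a simpler proof of the equivalence theorem. Regard each state as an edge that joins its CKC to its atom in the oracle's partition. Theorem~\ref{thm:equiv} shows that equivalence and the LLW conditions each hold exactly when the two resulting graphs have the same simple cycles.

The proof has three ingredients. First, a game of fair side bets forces the players in each CKC to read every signal of a dominating oracle as a signal of the dominated one (Proposition~\ref{prop:copy}). Second, a generic two-signal experiment shows that every cycle of the dominating oracle is either a cycle of the dominated one or a union of shorter cycles of it (Proposition~\ref{prop:test}). Under mutual dominance, a shortest cycle that is not shared can be neither. Third, an induction on the number of CKCs constructs the required experiments when all cycles are shared (Proposition~\ref{prop:glue}). Applying the last two propositions to coarser partitions also yields the one-sided theorem (Theorem~\ref{thm:dom}).

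\subsection{Relation to literature}

The model and both theorems, apart from the cycle condition and the weaker separation assumption, are due to LLW, who build on \citet{Blackwell} and \citet{Aumann}. An earlier form of the equivalence theorem, for a different definition of dominance, appears in \citet{LLW2}. We know of no other proofs, and we use no result of these papers without proving it.

Our argument is shorter in three places. LLW first characterize dominance by distributions of posteriors, using a perturbation, a compactness argument and a scoring-rule game (their Proposition~1). We need only experiments with positive probabilities, for which one deviation in the betting game suffices. LLW then treat local refinement, existence of covers and order preservation with three different experiments (their Lemmas~1, 3 and~4). The last of these rests on the structure theorem of \citet{CO} for digraphs with a unique partition into cycles. Proposition~\ref{prop:test} replaces all three lemmas, and our proof of equivalence involves neither unique covers nor that theorem. Finally, LLW group the CKCs into clusters and show that the clusters form a forest (their Lemma~2). Our induction needs no such decomposition.

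Several ideas are taken from LLW. These are the product identity for likelihoods around a loop (see also \citealp{LL}), the link between balance and covers, and the gluing of independent experiments along a single atom. Our generic experiment develops the irrationality argument of their Lemma~3 and the two signal types of their Lemma~4. Our shortest-cycle step is a version of their use of irreducibility.

Translating the signals of one information structure into those of another is in the spirit of the faithful interpretations of \citet{Gossner}. The particular translation used here is the factorization criterion for a sufficient statistic \citep{HS}. Side bets on another player's report are familiar from \citet{CM}.

\subsection{The structure of the paper}

Section~\ref{sec:example} shows the main idea in an example. Section~\ref{sec:model} sets out the model, and Section~\ref{sec:loops} relates loops to cycles. The two theorems are stated in Sections~\ref{sec:equiv} and~\ref{sec:dom}, followed by closing remarks in Section~\ref{sec:conclusion}. All proofs are in Appendix~\ref{app}.

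\section{A reordered loop: motivating example}\label{sec:example}

Let the CKCs be $C_j=\{\w_j,\wb_j\}$ for $j=1,2,3$, and let the oracles' partitions be
\[
F_1=\bigl\{\{\wb_1,\w_2\},\{\wb_2,\w_3\},\{\wb_3,\w_1\}\bigr\},\quad
F_2=\bigl\{\{\wb_1,\w_3\},\{\wb_3,\w_2\},\{\wb_2,\w_1\}\bigr\}.
\]
The oracles link the same three pairs, in different orders. Suppose Oracle~2 sends the signal $+$ with probabilities $\frac13,\frac12,\frac15$ on its three atoms, and sends $-$ otherwise. The likelihood ratios of $\w_j$ to $\wb_j$ are
\[
\begin{array}{c|ccc}
 & C_1 & C_2 & C_3\\ \hline
+ & 3/5 & 5/2 & 2/3\\
- & 6/5 & 5/8 & 4/3
\end{array}
\]
To imitate this experiment, each signal of Oracle~1 must act as $+$ or as $-$ in each CKC, so it selects one entry from each column. Measurability with respect to $F_1$ makes the three entries multiply to one, which happens only when they lie in the same row. Each signal therefore has the same meaning in all three CKCs. But then the signals meaning $+$ have total probability $\frac13$ at $\wb_1$ and $\frac12$ at $\w_2$, two states that Oracle~1 cannot tell apart. Proposition~\ref{prop:test} is the general form of this calculation.

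\section{The model and copies of experiments}\label{sec:model}

Fix a finite state space $\Omega$, a prior $\mu$ with full support, and $n\ge2$ players with information partitions $\Pi_1,\dots,\Pi_n$. The CKCs are the atoms of the finest common coarsening of these partitions. Thus a function that is constant on each atom of each $\Pi_i$ is constant on each CKC. We write $C(\w)$ for the CKC of $\w$, and $F(\w)$ for its atom in a partition $F$.

An \emph{experiment} is a map $\tau:\Omega\to\Delta(S)$, where $S$ is any finite set of signals. It is \emph{$F$-measurable} if it is constant on each atom of $F$, and \emph{positive} if $\tau(s|\w)>0$ for all $s$ and $\w$. An oracle with partition $F$ may use any $F$-measurable experiment.

A game $G$ specifies finite action sets and payoffs that depend on the state and the action profile. In $G(\tau)$, the state $\w$ is drawn from $\mu$ and a public signal $s$ from $\tau(\cdot|\w)$. Player $i$ then acts knowing $\Pi_i(\w)$ and $s$. Let $\NED(G(\tau))$ be the set of joint distributions of the state and the action profile that arise in Nash equilibria of $G(\tau)$.

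\subsection{Dominance and equivalence}

\begin{definition}[LLW]
Let Oracles 1 and 2 have partitions $F_1$ and $F_2$. Oracle~1 \emph{dominates} Oracle~2, written $F_1\succeq F_2$, if each $F_2$-measurable $\tau_2$ admits an $F_1$-measurable $\tau_1$ with $\NED(G(\tau_2))\subseteq\NED(G(\tau_1))$ for all games $G$. The oracles are \emph{equivalent} if $F_1\succeq F_2$ and $F_2\succeq F_1$.
\end{definition}

\subsection{Copying an experiment inside a CKC}

\begin{definition}
Let $\tau_1$ and $\tau_2$ have signal sets $T$ and $S$. We say that $\tau_1$ \emph{copies} $\tau_2$ in a CKC $C$ if there are maps $g_C:T\to S$ and $\kappa_C:T\to[0,\infty)$ such that, for all $\w\in C$, $t\in T$ and $s\in S$,
\begin{align}
\tau_1(t|\w)&=\kappa_C(t)\,\tau_2(g_C(t)|\w),\label{eq:factor}\\
\tau_1(g_C^{-1}(s)|\w)&=\tau_2(s|\w).\label{eq:law}
\end{align}
If this holds in every CKC, we simply say that $\tau_1$ copies $\tau_2$.
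\end{definition}

Players in $C$ read the signal $t$ as $g_C(t)$. By \eqref{eq:factor} this reading loses no information, and by \eqref{eq:law} it has the right distribution.

\begin{proposition}\label{prop:copy}\leavevmode
\begin{enumerate}[(a)]
\item If $\tau_1$ copies $\tau_2$, then $\NED(G(\tau_2))\subseteq\NED(G(\tau_1))$ for every game $G$.
\item For every positive $\tau_2$ there is a game $G$ such that any $\tau_1$ satisfying this inclusion copies $\tau_2$.
\end{enumerate}
\end{proposition}

The \emph{product} of experiments draws their signals independently given the state and announces all of them. We will use the following \emph{product rule}: if $\tau$ copies $\tau_2$ in $C$, and $\tau'$ equals a fixed distribution $\nu$ throughout $C$, then their product copies $\tau_2$ in $C$. To see this, read $(t,t')$ as $g_C(t)$ and give it the weight $\kappa_C(t)\nu(t')$.

\section{Information loops}\label{sec:loops}

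Throughout, a \emph{pair} is an ordered pair of distinct states in one CKC. We consider cyclic sequences of pairs $L=((\w_j,\wb_j))_{j=1}^m$, with indices read modulo $m$. Such a sequence is \emph{$F$-closed} if $F(\wb_j)=F(\w_{j+1})$ for all $j$.

\subsection{Loops and covers}

\begin{definition}[LLW]
An \emph{$F$-loop} is an $F$-closed sequence of $m\ge2$ pairs in which no state repeats and consecutive pairs lie in different CKCs. It is \emph{irreducible} if no proper subset of its states can be arranged into an $F$-loop.

An \emph{$F'$-cover} of the loop divides its pairs into sets $J,I_1,\dots,I_r$, where $J$ may be empty and $r$ may be zero. Each pair in $J$ must lie inside one atom of $F'$. The pairs of each $I_k$, in some order, must form an $F'$-loop, called a \emph{sub-loop}. The cover is \emph{order-preserving} if each sub-loop has the cyclic order inherited from the original loop.
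\end{definition}

\subsection{Chains and cycles}

A \emph{chain} is a cyclic sequence of $m\ge1$ pairs from $m$ different CKCs. An \emph{$F$-cycle} is an $F$-closed chain whose atoms $F(\w_1),\dots,F(\w_m)$ are distinct.

Let $\Gamma_F$ be the bipartite multigraph with the CKCs on one side, the atoms of $F$ on the other, and an edge $\w$ between $C(\w)$ and $F(\w)$ for every state $\w$. The $F$-cycles are the simple cycles of $\Gamma_F$, listed edge by edge. The case $m=1$ is that of two parallel edges. Consequently, $F$ refines $F'$ in every CKC exactly when every one-pair $F$-cycle is an $F'$-cycle.

It also helps to draw each pair of a chain as an \emph{arrow} from $F(\w_j)$ to $F(\wb_j)$. In this picture, $F$-cycles are simple directed cycles. A set of pairs is \emph{$F$-balanced} if at every atom equally many of its arrows start and end. Every $F$-closed chain is $F$-balanced. A chain \emph{$F$-splits} if its pairs can be divided into two nonempty $F$-balanced sets.

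\begin{lemma}\label{lem:basic}\leavevmode
\begin{enumerate}[(a)]
\item An $F$-balanced set of pairs of a chain can be partitioned into $F$-cycles.
\item An $F$-closed chain that is not an $F$-cycle breaks into two $F$-closed chains, and hence $F$-splits.
\item An $F$-cycle with $m\ge2$ is an irreducible $F$-loop. Conversely, an irreducible $F$-loop is a chain, and it is an $F$-cycle unless it lies inside one atom of $F$.
\end{enumerate}
\end{lemma}

\subsection{Testing and gluing}

The next two propositions give, respectively, the obstruction to copying and the construction of copies.

\begin{proposition}[Testing]\label{prop:test}
Every partition $F$ has a positive $F$-measurable experiment $\tau_F$, with two signals, that has the following property. If $\tau$ copies $\tau_F$ and a chain $L$ satisfies
\begin{equation}\label{eq:link}
\tau(\cdot|\wb_j)=\tau(\cdot|\w_{j+1})\quad\text{for all } j,
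\end{equation}
then $L$ is an $F$-cycle or $L$ $F$-splits.
\end{proposition}

Condition \eqref{eq:link} is automatic when $\tau$ is $F_1$-measurable and $L$ is $F_1$-closed. Propositions~\ref{prop:copy}(b) and~\ref{prop:test} therefore give:
\begin{equation}\label{eq:key}
\text{if $F_1\succeq F_2$, then every $F_1$-closed chain is an $F_2$-cycle or $F_2$-splits.}
\end{equation}

\begin{proposition}[Gluing]\label{prop:glue}
If every $F_1$-cycle is $F_2$-closed, then every $F_2$-measurable experiment is copied by an $F_1$-measurable one.
\end{proposition}

\section{Equivalent oracles}\label{sec:equiv}

The equivalence of (a) and (b) below is Theorem~1 of LLW. We write $F_{-i}$ for the partition of the oracle other than $i$.

\begin{theorem}\label{thm:equiv}
The following statements are equivalent.
\begin{enumerate}[(a)]
\item Oracles 1 and 2 are equivalent.
\item The partitions $F_1$ and $F_2$ coincide inside each CKC, and for $i=1,2$ all irreducible $F_i$-loops have order-preserving $F_{-i}$-covers.
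\item The $F_1$-cycles and the $F_2$-cycles are the same.
\end{enumerate}
\end{theorem}

The link between (a) and (b) is the alternative in \eqref{eq:key}. An order-preserving cover provides the same alternative for a combinatorial reason: it either has several pieces or is the loop itself. Once the alternative holds in both directions, looking at a shortest cycle that is not shared gives (c).

The game in Proposition~\ref{prop:copy}(b) depends only on $\tau_2$. Hence the theorem remains true if the definition of dominance is relaxed to let $\tau_1$ depend on the game.

\section{One-sided dominance}\label{sec:dom}

Let $\overline\Gamma$ be $\Gamma_{F_1}$ with parallel edges identified. LLW call the $F_1$-loops \emph{separated} if distinct simple cycles of $\overline\Gamma$ share no vertex. The next result contains their Theorem~2. Its second part asks for less than separation, because cycles may share atoms.

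\begin{theorem}\label{thm:dom}\leavevmode
\begin{enumerate}[(a)]
\item \emph{Necessity.} Suppose $F_1\succeq F_2$. Then $F_1$ refines $F_2$ inside each CKC, and each irreducible $F_1$-loop has an $F_2$-cover. Whenever that cover is unique, it is order-preserving.
\item \emph{Sufficiency.} Suppose $F_1$ refines $F_2$ inside each CKC, all irreducible $F_1$-loops have order-preserving $F_2$-covers, and no CKC lies on two distinct simple cycles of $\overline\Gamma$. Then $F_1\succeq F_2$.
\end{enumerate}
\end{theorem}

Both parts are proved one sub-loop at a time. We merge atoms so that the rest of the loop carries no information, and then apply Proposition~\ref{prop:test} or Proposition~\ref{prop:glue}.

\section{Conclusion}\label{sec:conclusion}

Up to equivalence, an oracle is determined by the simple cycles of its graph. If two oracles differ in these cycles, one of them has a two-signal experiment whose outcome in a betting game the other cannot reproduce.

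\heading{Open issues.} LLW ask whether one-sided dominance forces an order-preserving cover when several covers exist, and when covers of overlapping loops can be combined. We do not settle either question. Theorem~\ref{thm:dom}(b) shows only that overlaps at atoms alone cause no difficulty.

\appendix

\section{Proofs}\label{app}

Sections~\ref{app:copy}--\ref{app:equiv} prove the equivalence theorem. Section~\ref{app:dom} is needed only for one-sided dominance.

\subsection{Proof of Proposition~\ref{prop:copy}}\label{app:copy}

\begin{proof}
(a) Let $\sigma$ be an equilibrium of $G(\tau_2)$. In $G(\tau_1)$, let player $i$ play $\sigma_i(\pi,g_C(t))$ when she observes the atom $\pi\subseteq C$ and the signal $t$. Whatever action she takes there, \eqref{eq:factor} shows that the contribution of $(\pi,t)$ to her expected payoff is $\kappa_C(t)$ times the contribution of $(\pi,g_C(t))$ in $G(\tau_2)$ under the same action. The new profile is therefore an equilibrium. By \eqref{eq:law}, it has the same outcome distribution as $\sigma$.

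(b) Let $S$ be the signal set of $\tau_2$. In the game $G$, player $i$ either \emph{reports} some $s\in S$ or places a \emph{bet} $(s,\w,\w')$, where $s\in S$ and $\w\ne\w'$ lie in one atom of $\Pi_i$. A report pays her $0$. If player $i+1$ (modulo $n$) reports $s$, the bet pays her
\[
\frac{1}{\mu(\w)\tau_2(s|\w)}\ \text{ in state }\w,
\qquad
-\frac{1}{\mu(\w')\tau_2(s|\w')}\ \text{ in state }\w'.
\]
In all other cases it pays $0$. When the other players report the public signal in $G(\tau_2)$, every bet has expected value $0$ at every information set. So truthful reporting is an equilibrium.

Take an equilibrium of $G(\tau_1)$ with the same outcome distribution. Almost surely, all players make the same report, and its law in state $\w$ is $\tau_2(\cdot|\w)$. Given $(\w,t)$ with $\tau_1(t|\w)>0$, the $n\ge2$ reports are independent and equal, hence deterministic. Define
\[
h_{s,t}(\w)=
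\begin{cases}
\tau_1(t|\w)/\tau_2(s|\w), & \text{if $\tau_1(t|\w)>0$ and the report at $(\w,t)$ is $s$,}\\
0, & \text{otherwise.}
\end{cases}
\]
By switching to the bet $(s,\w,\w')$ upon observing $(\Pi_i(\w),t)$, player $i$ gains $h_{s,t}(\w)-h_{s,t}(\w')$ in expectation. Neither this bet nor $(s,\w',\w)$ is profitable. Thus $h_{s,t}$ is constant on each atom of each $\Pi_i$, and therefore on each CKC.

Suppose $t$ has positive probability at some state of a CKC $C$ and leads there to the report $s$. Then $h_{s,t}$ is a positive constant on $C$, so $t$ leads to $s$ throughout $C$. Let $\kappa_C(t)$ be this constant and let $g_C(t)=s$. For any other $t$, let $\kappa_C(t)=0$ and choose $g_C(t)$ arbitrarily. This gives \eqref{eq:factor}, and \eqref{eq:law} restates the law of the report.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:basic}}

\begin{proof}
(a) Balance lets us follow arrows head to tail until an atom repeats, which produces an $F$-cycle. Removing it preserves balance, so we can repeat.

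(b) If $F(\w_a)=F(\w_b)$ with $a<b$, then the pairs $a,\dots,b-1$ form an $F$-closed chain, and so do the remaining pairs.

(c) A loop is a closed walk in $\Gamma_F$ with no repeated edge, and no proper part of a simple cycle is such a walk. This proves the first claim. Now take an irreducible loop. If pairs $a<b$ lay in the same CKC, then $b\ge a+2$, and
\[
(\w_b,\wb_a),(\w_{a+1},\wb_{a+1}),\dots,(\w_{b-1},\wb_{b-1})
\]
would be a loop that omits $\w_a$. So the loop is a chain. If it is not an $F$-cycle, it breaks into two $F$-closed chains by (b). By irreducibility each has just one pair, and then all four states lie in one atom.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:test}}

\begin{proof}
Let $D_1,\dots,D_K$ be the atoms of $F$, and fix a transcendental number $\theta\in(0,1)$. For $\w\in D_k$, set
\[
\tau_F(+|\w)=\frac{k+\theta}{K+1},\qquad
\tau_F(-|\w)=\frac{K+1-k-\theta}{K+1}.
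\]
As functions of $\theta$, these are $2K$ linear polynomials with rational coefficients and $2K$ distinct roots.

Write $g_j$ and $\kappa_j$ for the copying maps in the CKC of the $j$-th pair of $L$. Let $t$ be a signal of $\tau$ with positive probability at some state of $L$. Since $\tau_F$ is positive, \eqref{eq:factor} carries positivity across each pair, and \eqref{eq:link} carries it from one pair to the next. Hence $\kappa_j(t)>0$ for all $j$. By \eqref{eq:link}, $\prod_j\tau(t|\w_j)=\prod_j\tau(t|\wb_j)$. Substituting \eqref{eq:factor} and cancelling the $\kappa_j(t)$ gives
\[
\prod_{j=1}^m\tau_F(g_j(t)|\w_j)=\prod_{j=1}^m\tau_F(g_j(t)|\wb_j).
\]
Because $\theta$ is transcendental, this is an identity of polynomials. Each of the $2K$ linear factors therefore occurs equally often on the two sides. This says that the pairs with $g_j(t)=+$ form an $F$-balanced set, and so do the pairs with $g_j(t)=-$.

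If both sets are nonempty for some such $t$, then $L$ $F$-splits. Otherwise $g_1(t)=\dots=g_m(t)$ for every such $t$, and \eqref{eq:law} and \eqref{eq:link} give
\[
\tau_F(+|\wb_j)=\tau(g_j^{-1}(+)|\wb_j)=\tau(g_{j+1}^{-1}(+)|\w_{j+1})=\tau_F(+|\w_{j+1}).
\]
The probability of $+$ identifies the atom, so $L$ is $F$-closed. By Lemma~\ref{lem:basic}(b), it is an $F$-cycle or it $F$-splits.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:glue}}

\begin{proof}
We use induction on the number of CKCs. Let $\tau_2$ be $F_2$-measurable. If $F_1$ refines $F_2$, take $\tau_2$ itself. Otherwise, some atom $D$ of $F_1$ contains states $\w,\w'$ with $F_2(\w)\ne F_2(\w')$. Delete the vertex $D$ from $\Gamma_{F_1}$. No path then joins $C(\w)$ to $C(\w')$, not even one of length zero, since together with the edges $\w$ and $\w'$ it would give an $F_1$-cycle that is not $F_2$-closed. In particular, this case cannot occur with a single CKC.

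Let $X$ be the union of the CKCs that remain connected to $C(\w)$, and let $Y=\Omega\setminus X$. Then $\w\in X$, $\w'\in Y$, and $D$ is the only atom of $F_1$ that meets both sets. The hypothesis passes to the restrictions of the partitions to $X$ and to $Y$. By induction, $\tau_2$ has $F_1$-measurable copies $\tau^X$ on $X$ and $\tau^Y$ on $Y$. Extend $\tau^X$ to $Y$ by the constant $\tau^X(\cdot|\w)$, and extend $\tau^Y$ to $X$ by the constant $\tau^Y(\cdot|\w')$. Both extensions are $F_1$-measurable. By the product rule, their product copies $\tau_2$ in every CKC.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:equiv}}\label{app:equiv}

\begin{proof}
Consider the statement
\begin{equation}\tag{$*$}\label{eq:star}
\text{for $i=1,2$, every $F_i$-cycle is an $F_{-i}$-cycle or $F_{-i}$-splits.}
\end{equation}

\heading{(a) implies \eqref{eq:star}.} Apply \eqref{eq:key} in both directions.

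\heading{(b) implies \eqref{eq:star}.} A one-pair $F_i$-cycle is an $F_{-i}$-cycle because the partitions agree in each CKC. A longer $F_i$-cycle is an irreducible loop by Lemma~\ref{lem:basic}(c), so it has an order-preserving cover. Count each sub-loop and each pair in $J$ as one piece. Every piece is $F_{-i}$-balanced, so the cycle $F_{-i}$-splits if there are two or more pieces. If there is only one, the cycle is $F_{-i}$-closed by order preservation, and Lemma~\ref{lem:basic}(b) applies.

\heading{\eqref{eq:star} implies (c).} Suppose (c) fails, and let $L$ be a shortest chain that is a cycle for just one of the partitions, say $F_i$. Then $L$ $F_{-i}$-splits. By Lemma~\ref{lem:basic}(a), a proper subset of its pairs forms an $F_{-i}$-cycle. Being shorter than $L$, this is also an $F_i$-cycle. But a simple cycle of $\Gamma_{F_i}$ contains no shorter one.

\heading{(c) implies (a).} Apply Propositions~\ref{prop:glue} and~\ref{prop:copy}(a) in both directions.

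\heading{(c) implies (b).} The one-pair cycles are the same, so the partitions agree in each CKC. By Lemma~\ref{lem:basic}(c), an irreducible $F_i$-loop is an $F_i$-cycle or lies in one atom of $F_i$. In the first case it is an $F_{-i}$-cycle, and hence its own order-preserving cover. In the second case each of its pairs lies in an atom of $F_{-i}$, so all pairs can be placed in $J$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:dom}}\label{app:dom}

\begin{proof}
\textbf{Necessity.} A one-pair chain cannot split, so \eqref{eq:key} gives refinement in each CKC. Let $L$ be an irreducible $F_1$-loop. It is a chain by Lemma~\ref{lem:basic}(c), so it is $F_2$-balanced by \eqref{eq:key}. By Lemma~\ref{lem:basic}(a), its pairs can be partitioned into $F_2$-cycles. Every such partition is a cover, with the one-pair cycles placed in $J$.

Suppose the cover is unique, and draw the pairs of $L$ as arrows between atoms of $F_2$. Any simple directed cycle extends to a partition as above, since the remaining arrows are balanced. The simple directed cycles are therefore exactly the sub-loops and the single pairs in $J$, and each arrow lies on just one of them.

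Fix a sub-loop $I$. Form a partition $F$ from $F_2$ by merging the two ends of every arrow outside $I$. We claim that distinct atoms on $I$ stay distinct. Each arrow outside $I$ lies on a directed cycle of arrows outside $I$, so any two merged atoms are joined by a directed path of such arrows. If the claim failed, take a shortest path of this kind between two distinct atoms on $I$. It has no interior atom on $I$. Completing it along $I$ gives a second simple directed cycle through an arrow of $I$, a contradiction. Thus the arrows of $I$ still form a simple directed cycle under $F$.

The experiment $\tau_F$ is $F_2$-measurable, so by Proposition~\ref{prop:copy}(b) it has an $F_1$-measurable copy $\tau$. By \eqref{eq:factor}, $\tau(\cdot|\w_j)=\tau(\cdot|\wb_j)$ for every pair of $L$ outside $I$. Hence the pairs of $I$, taken in the order of $L$, form a chain that satisfies \eqref{eq:link}. This chain does not $F$-split, because a simple directed cycle has no nonempty proper balanced subset. By Proposition~\ref{prop:test}, it is an $F$-cycle. The arrows of a simple directed cycle fit head to tail in only one cyclic order, so the sub-loop $I$ has the order of $L$.

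\heading{Sufficiency.} Along each simple cycle of $\overline\Gamma$, choose one $F_1$-cycle. It is an irreducible loop by Lemma~\ref{lem:basic}(c), so we may also choose an order-preserving cover of it. Let the CKCs of each chosen sub-loop form a \emph{group}, and let every other CKC be a group by itself. No CKC lies on two simple cycles of $\overline\Gamma$, so the groups partition the CKCs.

Whenever an $F_1$-cycle meets a group, its pairs in that group, in their inherited order, form an $F_2$-closed chain. For one-pair cycles this is local refinement, and for the chosen cycles it is the definition of an order-preserving cover. Any other $F_1$-cycle arises from a chosen one by possibly reversing its direction and replacing edges by parallel edges. Neither change affects the property, since parallel edges lie in the same atom of $F_2$.

Fix a group $B$ with union $X$, and delete its CKCs from $\Gamma_{F_1}$. Form a partition $F$ by merging the atoms of $F_1$ within each remaining connected component. Then every CKC outside $B$ lies inside one atom of $F$. Given an $F$-cycle in $X$, join $F_1(\wb_j)$ to $F_1(\w_{j+1})$ by a simple path within their component, for each $j$. These components are distinct, so the result is an $F_1$-cycle whose pairs in $B$ form the given $F$-cycle. By the preceding paragraph, every $F$-cycle in $X$ is therefore $F_2$-closed.

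Now let $\tau_2$ be $F_2$-measurable. Proposition~\ref{prop:glue}, applied on $X$, gives an $F$-measurable experiment that copies $\tau_2$ in the CKCs of $B$. Extend it to an $F$-measurable experiment $\tau^B$ on $\Omega$. Then $\tau^B$ is $F_1$-measurable and constant on each CKC outside $B$. By the product rule, the product of the $\tau^B$ over all groups copies $\tau_2$. Proposition~\ref{prop:copy}(a) gives $F_1\succeq F_2$.
\end{proof}

\end{document}
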